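\documentclass{amsproc}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\SB}{\mathscr{B}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\Sym}{\mathrm{Sym}^2}
\newcommand{\av}[1]{\big\langle #1 \big\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Non-vanishing at Special Points]{A Short Proof of Effective Non-vanishing for Hecke--Maass Special $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qi proved that at least $2/\pi^2\approx 20\%$ of the values $L(1/2+it_f,f)$ are non-zero as $f$ runs over the even or the odd Hecke--Maass cusp forms of level one. We give a short proof of this theorem and of its version for the intervals $|t_f-T|\leqslant T^{\mu}$, $0<\mu<1$. The proof yields the larger proportion $1/3$. Both mollified moments follow from one orthogonality relation, which comes from the Kuznetsov formula and the $L^1$-bound for the Dirichlet kernel. Using Parseval's identity in place of this bound, we also recover Qi's conditional proportion $1/2$, with no hypothesis on Dirichlet $L$-functions.
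\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{Definitions}
Choose orthonormal bases $\SB_0$ and $\SB_1$ of Hecke eigenforms for the even and the odd Maass cusp forms on $\mathrm{SL}_2(\mathbf Z)\backslash\mathbf H$, and put $\SB=\SB_0\cup\SB_1$. A form $f\in\SB$ has Laplace eigenvalue $1/4+t_f^2$ with $t_f>0$, real Hecke eigenvalues $\lambda_f(n)$, and $L$-function $L(s,f)=\sum\lambda_f(n)n^{-s}$. Its special point and its harmonic weight are
\begin{align}\label{eq: omega}
 s_f=\frac12+it_f,\qquad \omega_f=\frac{|\rho_f(1)|^2}{\cosh\pi t_f}=\frac{2}{L(1,\Sym f)},
\end{align}
where $\rho_f(1)$ is its first Fourier coefficient. We fix $\delta\in\{0,1\}$ and write, for an interval $I$,
\begin{align*}
 p_\delta(I)=\frac{\#\{f\in\SB_\delta: t_f\in I,\ L(s_f,f)\neq0\}}{\#\{f\in\SB_\delta: t_f\in I\}}.
\end{align*}

\subsection{Non-vanishing Results}
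Xu \cite{Xu} showed that $L(s_f,f)\ne0$ for a positive proportion of the even forms. Explicit proportions were obtained by Qi.

\begin{thm*}[{\cite[Theorems 1 and 2]{Qi}}]
For $0<\mu<1$,
\begin{gather*}
 \liminf_{T\to\infty}p_\delta([0,T])\geqslant\frac2{\pi^2},\\
 \liminf_{T\to\infty}p_\delta([T-T^\mu,T+T^\mu])\geqslant\frac6{\pi^2}\min\Big\{\frac13,\frac{\mu}{\mu+1}\Big\}.
\end{gather*}
\end{thm*}

Our purpose is to give a simpler proof of this theorem. The factor $6/\pi^2$ does not arise in our argument, so we obtain the following.

\begin{thm}\label{thm: main}
For $0<\mu<1$,
\begin{gather}
 \liminf_{T\to\infty}p_\delta([0,T])\geqslant\frac13,\label{eq: long}\\
 \liminf_{T\to\infty}p_\delta([T-T^\mu,T+T^\mu])\geqslant\min\Big\{\frac13,\frac{\mu}{\mu+1}\Big\}.\label{eq: short}
\end{gather}
Since $\delta$ is arbitrary, the same bounds hold for $\SB$.
\end{thm}

The short \S\ref{sec: RH}, which is not needed for Theorem \ref{thm: main}, adds a conditional result.

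\begin{thm}\label{thm: RH}
Suppose that $L(s,f)$ satisfies the Riemann hypothesis for each $f\in\SB_\delta$. Then the right-hand sides of \eqref{eq: long} and \eqref{eq: short} may be replaced by $1/2$ and $\mu/(\mu+1)$.
\end{thm}

This contains \cite[Theorems 3 and 4]{Qi}. There the Riemann hypothesis for Dirichlet $L$-functions is also assumed, and the proportion on short intervals is $\min\{\mu/(\mu+1),1-1/(3\mu)\}$.

\subsection{Twisted Orthogonality}\label{sec: setup}
Fix $0<\nu<1$. Let $T$ be large and $T^\nu/2\leqslant\varPi\leqslant2T^\nu$. Fix a real, even, smooth function $\eta$ supported in $[-1/2,1/2]$, scaled so that
\begin{align*}
 \varphi(x)=\Big(\int\eta(r)e^{2ixr}\,\nd r\Big)^2
\end{align*}
has integral $1$. The function $\varphi$ is entire, non-negative on $\mathbf R$, and rapidly decreasing in horizontal strips. Put
\begin{align}\label{eq: Phi}
 \Phi(t)=c_0\,t\coth(\pi t)\,\varphi\Big(\frac{t-T}{\varPi}\Big),\qquad
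 \av{F_f}=\sum_{f\in\SB_\delta}\omega_f\Phi(t_f)F_f,
\end{align}
where $c_0\sim\pi^2/(\varPi T^2)$ is determined by $\int\Phi(t)\,t\tanh(\pi t)\,\nd t=\pi^2$.

\begin{thm}\label{thm: orth}
{\rm(i)} Let $a,b$ be positive rationals such that $k=ab$ is an integer, the numerator of $a$ is at most $\varPi/4$, and $b\leqslant T/20$. For $1\leqslant N\leqslant T^2$,
\begin{align*}
 \sum_{n\leqslant N}\Big\langle\lambda_f(k)\lambda_f(n)\Big(\frac b{an}\Big)^{it_f}\Big\rangle=\one(a=1,\ k\leqslant N)+O\big(NT^{\ve-1}\big).
\end{align*}

{\rm(ii)} Fix an integer $\ell\geqslant1$ and $0<u<1+\nu$. For $N=T^u$ and real $x_n$,
\begin{align*}
 \sum_{1<n\leqslant N}x_n\av{\lambda_f(\ell^2)\lambda_f(n)n^{-it_f}}\ll T^\ve\Big(\frac N{\varPi T}\sum_{1<n\leqslant N}x_n^2\Big)^{1/2}.
\end{align*}
\end{thm}

Part (ii) is used only for Theorem \ref{thm: RH}.

\subsection{Weighted Non-vanishing}
In order to remove $\omega_f$ at the end, we carry along one extra weight, which does not depend on $T$.

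\begin{defn}\label{defn: W}
A finite real combination $W=\sum_\ell w_\ell\lambda(\ell^2)$ with $w_1>0$ is \emph{admissible} if $W\geqslant0$ for every real multiplicative function $\lambda$ that satisfies \eqref{eq: Hecke} below. We write $W_f$ for its value at $\lambda=\lambda_f$.
\end{defn}

Theorem \ref{thm: orth} (i), with $a=b=\ell$ and $N=1$, shows that
\begin{align}\label{eq: mean W}
 \av{W_f}=w_1+o(1).
\end{align}

\begin{thm}\label{thm: weighted}
Let $W$ be admissible. If $\nu<1/2$, then
\begin{align}\label{eq: weighted}
 \av{W_f\,\one(L(s_f,f)\neq0)}\geqslant\frac{\nu}{\nu+1}w_1-o(1).
\end{align}
Under the hypothesis of Theorem \ref{thm: RH}, this holds for every $\nu<1$.
\end{thm}

\subsection{Relation to Earlier Work}
We keep the framework of \cite{Qi}: two mollified moments, the Kuznetsov formula with Bessel integrals of phase $ve^r\pm we^{-r}$, and cancellation in only the longer of the two variables coming from $|L(s_f,f)|^2$. No result of \cite{Qi} is used. The simplifications are as follows.

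\begin{enumerate}
\item In \cite{Qi} the two twisted moments are evaluated separately, using dyadic partitions, Poisson summation, the Weil bound, and the Bourgain--Watt mean square estimate for $\zeta(s)$. Theorem \ref{thm: orth} (i) replaces both evaluations and needs none of these tools. Our choice of $\Phi$ makes the Bessel integrals exact integrals over a short segment, and our cut-off functions do not depend on $t_f$.
\item We mollify with all the coefficients of $1/L(s,f)$, whereas \cite{Qi} uses square-free indices only. Then no quadratic form has to be optimized and no Euler product has to be evaluated. This choice also accounts for the better constant.
\item The harmonic weight is removed by a single mean square estimate, applied after the Cauchy--Schwarz inequality. For this step \cite{Qi} refers to the method of \cite{KM,BHS}, which uses high moments and a large sieve for symmetric squares.
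\end{enumerate}

Several other ideas are borrowed. Separating the variables in the Kloosterman term in the presence of the twist $n^{it_f}$ goes back to the large sieve inequalities of Deshouillers--Iwaniec \cite{DI} and Luo \cite{Luo}; see \cite{QQ} for short intervals. Band-limited spectral weights are used in \cite{AM}, and random Euler products of Sato--Tate type in \cite{CM}. The mollifier has the classical Selberg--Levinson shape. Its treatment by contour integrals, including the determination of the arithmetic factor on the diagonal, follows \cite{KMV,CS,Young}. Approximating $L(1,\Sym f)$ by a short sum is the idea of Kowalski and Michel \cite{KM}, and the unsmoothing is that of \cite{IJ}. The use of the explicit formula in \S\ref{sec: RH} is as in \cite{ILS,Qi}. A different approach to the first moment, by an exact formula, is given in \cite{Qi2}.

\subsection*{Notation}
We write $e(x)=e^{2\pi ix}$, $\tau(n)$ for the divisor function, and $\one(\cdot)$ for the indicator of a condition. Integrals without limits are over $\mathbf R$. The letter $\ve$ denotes a small positive number, not always the same. A quantity is \emph{negligible} if it is $O_A(T^{-A})$ for every $A$. Implied constants may depend on $\ve$ and on whatever has been fixed. All estimates, including those written with $o(1)$ as $T\to\infty$, are uniform in $\varPi$.

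\section{Kuznetsov's Formulae}

\subsection{The Trace Formula}
Suppose that $h(t)$ is even, and is holomorphic and $O((1+|t|)^{-3})$ for $|\operatorname{Im}t|\leqslant3/4$. The trace formula for one parity \cite[\S3]{CI} states that, for $n,k\geqslant1$,
\begin{align}\label{eq: Kuz}
\begin{aligned}
 &\sum_{f\in\SB_\delta}\omega_fh(t_f)\lambda_f(n)\lambda_f(k)+\frac{1-\delta}{\pi}\int h(t)\frac{\tau_{it}(n)\tau_{it}(k)}{|\zeta(1+2it)|^2}\,\nd t\\
 &\qquad=\frac{\one(n=k)}2H_0+\frac12\sum_\pm(\pm1)^\delta\sum_{c=1}^\infty\frac{S(n,\pm k;c)}cH^\pm\Big(\frac{4\pi\sqrt{nk}}c\Big).
\end{aligned}
\end{align}
Here $\tau_{it}(n)=\sum_{dd'=n}(d/d')^{it}$, the Kloosterman sum $S(n,k;c)$ is the sum of $e((\alpha n+\bar\alpha k)/c)$ over the invertible classes $\alpha$ modulo $c$, and
\begin{gather*}
 H_0=\frac1{\pi^2}\int h(t)\,t\tanh(\pi t)\,\nd t,\\
 H^+(x)=\frac{2i}\pi\int h(t)J_{2it}(x)\frac{t\,\nd t}{\cosh\pi t},\qquad
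 H^-(x)=\frac4{\pi^2}\int h(t)K_{2it}(x)\sinh(\pi t)\,t\,\nd t.
\end{gather*}

\subsection{Hecke Eigenvalues}
Each $\lambda=\lambda_f$ satisfies the Hecke relation and the trivial bound:
\begin{align}\label{eq: Hecke}
 \lambda(m)\lambda(n)=\sum_{d\mid(m,n)}\lambda(mn/d^2),\qquad|\lambda(n)|\leqslant\tau(n)\sqrt n.
\end{align}

\subsection{The Mean Square of the Coefficients}
Kuznetsov's classical estimate \cite[Theorem 6]{Kuz} gives, for $X\geqslant2$ and $n\geqslant1$,
\begin{align}\label{eq: Weyl}
 \sum_{f\in\SB:\,t_f\leqslant X}\omega_f\lambda_f(n)^2=\frac{X^2}{\pi^2}+O\big((nX)^\ve(X+\sqrt n)\big).
\end{align}
By the case $n=1$ and the decay of $\varphi$, the forms with $|t_f-T|>\varPi T^\ve$ contribute negligibly to $\av{F_f}$ whenever $F_f\ll(T+t_f)^{O(1)}$. Every quantity that we average is of this kind, and we discard these forms without further comment.

\section{Preliminaries on $L$-functions}

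\subsection{Standard Facts}
For $f\in\SB_\delta$, the function
\begin{align*}
 \Lambda(s,f)=\pi^{-s}\Gamma\Big(\frac{s+\delta+it_f}2\Big)\Gamma\Big(\frac{s+\delta-it_f}2\Big)L(s,f)
\end{align*}
is entire and equals $(-1)^\delta\Lambda(1-s,f)$. The function $L(s,\Sym f)=\zeta(2s)\sum\lambda_f(n^2)n^{-s}$ is also entire. For $0\leqslant\sigma\leqslant1$ we have the convexity bounds
\begin{align}
 L(\sigma+it_f+iy,f)&\ll\big(t_f(1+|y|)^2\big)^{(1-\sigma)/2+\ve},\label{eq: convex}\\
 L(\sigma+iy,\Sym f)&\ll\big(t_f^2(1+|y|)^3\big)^{(1-\sigma)/2+\ve}.\label{eq: convex 2}
\end{align}
See \cite[Chapter 5]{IK}, and \cite[Theorem 8.3]{Iw} for the uniformity in $f$. We also use that $\zeta$, $\zeta'$ and $1/\zeta$ are $O(|y|^\ve)$ at $\sigma+iy$ when $\sigma\geqslant1$ and $|y|\geqslant1$ \cite[Chapter III]{Ti}.

\subsection{Approximate Functional Equations}
Put $\kappa=1/4+\delta/2$ and
\begin{align*}
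 G(v)=e^{v^2}\pi^{-2v}\frac{\Gamma(\kappa+v/2)^2}{\Gamma(\kappa)^2},\qquad V(y)=\frac1{2\pi i}\int_{(1)}G(v)y^{-v}\frac{\nd v}v.
\end{align*}
The function $G$ is holomorphic for $\RE v>-1/2$, and $G(0)=1$. The function $V$ is real, and shifting the contour gives
\begin{align}\label{eq: V}
 V(y)=1+O(y^{1/3}),\qquad V(y),\ yV'(y)\ll_A(1+y)^{-A}.
\end{align}
Write $X_f(n)=\lambda_f(n)n^{-it_f}$, and define
\begin{align}\label{eq: L, Q}
 L^\flat_f=\sum_n\frac{X_f(n)}{\sqrt n}V\Big(\frac n{T^{3/2}}\Big),\qquad
 Q_f=2\sum_{n_1,n_2}\frac{X_f(n_1)\overline{X_f(n_2)}}{\sqrt{n_1n_2}}V\Big(\frac{n_1n_2}T\Big).
\end{align}

\begin{lem}\label{lem: AFE}
If $|t_f-T|\leqslant\varPi T^\ve$, then
\begin{align*}
 L(s_f,f)=L_f^\flat+O\big(T^{\ve-1/12}\big),\qquad|L(s_f,f)|^2=Q_f+O\big(\varPi T^{\ve-1/2}\big).
\end{align*}
\end{lem}

\begin{proof}
We have $L_f^\flat=\frac1{2\pi i}\int_{(1)}L(s_f+v,f)G(v)T^{3v/2}\,\nd v/v$. Move the contour to $\RE v=-1/3$. The residue is $L(s_f,f)$, and the new integral is $O(T^{5/12-1/2+\ve})$ by \eqref{eq: convex}.

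Since $\Lambda(s_f+v,f)\Lambda(\bar s_f+v,f)$ is even in $v$, the residue theorem gives
\begin{align*}
 |L(s_f,f)|^2=\frac2{2\pi i}\int_{(\ve)}L(s_f+v,f)L(\bar s_f+v,f)G(v)\gamma(v)\frac{\nd v}v,
\end{align*}
where
\begin{align*}
 \gamma(v)=\frac{\Gamma(\kappa+it_f+v/2)\Gamma(\kappa-it_f+v/2)}{|\Gamma(\kappa+it_f)|^2}.
\end{align*}
With $T^v$ in place of $\gamma(v)$, the right-hand side is $Q_f$. In both integrals the range $|v|>\log T$ is negligible. On the remaining range Stirling's formula gives $\gamma(v)=t_f^v+O(T^{\ve-1})=T^v+O(\varPi T^{\ve-1})$, and the product of the $L$-functions is $O(T^{1/2+\ve})$ by \eqref{eq: convex}.
\end{proof}

\section{The Bessel Integrals}

Define
\begin{align*}
 g(r)=\frac1{\pi^2}\int\Phi(t)\,t\tanh(\pi t)e^{2itr}\,\nd t=\frac{c_0\varPi}{\pi^2}e^{2iTr}\int(T+\varPi x)^2\varphi(x)e^{2ix\varPi r}\,\nd x.
\end{align*}
Thus $g(r)=e^{2iTr}g_0(\varPi r)$, where $g_0$ is supported in $[-1,1]$ and $g_0^{(j)}\ll_j1$. We have $|g(r)|\leqslant g(0)=1$. Fourier inversion at $t=0$ gives $\int g(r)\,\nd r=0$.

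\begin{lem}\label{lem: Bessel}
Let $y>0$. The function $h(t)=\Phi(t)y^{-2it}+\Phi(-t)y^{2it}$ may be used in \eqref{eq: Kuz}, and
\begin{align*}
 H_0=2g(-\log y),\qquad H^\pm(x)=4\int g(r)\cos\Big(\frac{xy}2e^r\pm\frac x{2y}e^{-r}\Big)\nd r.
\end{align*}
\end{lem}

\begin{proof}
The first claim holds because $t\coth\pi t$ is holomorphic for $|\operatorname{Im}t|<1$. The formula for $H_0$ is immediate. The Mehler--Sonine formulae \cite[\S\S6.21, 6.22]{Wa} are
\begin{align*}
 J_{2it}(x)-J_{-2it}(x)&=\frac{2\sinh\pi t}{\pi i}\int\cos(x\cosh r)e^{2itr}\,\nd r,\\
 K_{2it}(x)&=\frac1{2\cosh\pi t}\int\cos(x\sinh r)e^{2itr}\,\nd r.
\end{align*}
One integration by parts bounds the tails $|r|>R\geqslant1$ of these integrals by $O_x((1+|t|)e^{-R})$. We may therefore interchange the integrations to get
\begin{align*}
 H^\pm(x)=2\int\big(g(r-\log y)+g(-r-\log y)\big)\cos\Big(\frac x2(e^r\pm e^{-r})\Big)\nd r.
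\end{align*}
The cosine is even in $r$, so the two terms contribute equally. Now replace $r$ by $r+\log y$.
\end{proof}

\begin{lem}\label{lem: small}
Let $\psi(r)=ve^r\pm we^{-r}$, with $v,w>0$ and $v+w\leqslant2T/3$. Then
\begin{align*}
 \int g(r)\cos\psi(r)\,\nd r\ll_A(v+w)^2T^{-A}.
\end{align*}
\end{lem}

\begin{proof}
Since $\int g=0$, we may replace $\cos\psi$ by
\begin{align*}
 \cos\psi-1=-\psi^2\int_0^1(1-\theta)\cos(\theta\psi)\,\nd\theta.
\end{align*}
It then suffices to bound $\int g_0(\varPi r)\psi(r)^2e^{i(2Tr+\theta\psi(r))}\,\nd r$ for $|\theta|\leqslant1$. On $|r|\leqslant1/\varPi$, every derivative of $\psi$ is at most $\frac32(v+w)\leqslant T$ in absolute value. So the phase has first derivative at least $T$ and higher derivatives $O(T)$, and the amplitude has $j$-th derivative $O_j((v+w)^2\varPi^j)$. Each integration by parts gains a factor $\varPi/T\ll T^{\nu-1}$.
\end{proof}

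\section{Proof of the Twisted Orthogonality}

\subsection{Application of the Trace Formula}
Let $a,b,k,N$ be as in Theorem \ref{thm: orth} (i). For real numbers $x_n$, put $P(\xi)=\sum_{n\leqslant N}x_ne(n\xi)$. Let $\mathfrak M_c\subset\mathbf R/\mathbf Z$ be the union of the arcs
\begin{align}\label{eq: arcs}
 \Big|\xi-\frac{\alpha+a}c\Big|\leqslant\frac{2a}{c\varPi},\qquad\alpha\ (\mathrm{mod}\ c).
\end{align}
These $c$ arcs have disjoint interiors, because $a\leqslant\varPi/4$.

\begin{lem}\label{lem: key}
With $C=20aN/T$, we have
\begin{align*}
 &\sum_{n\leqslant N}x_n\Big\langle\lambda_f(k)\lambda_f(n)\Big(\frac b{an}\Big)^{it_f}\Big\rangle\\
 &\qquad=x_k\one(a=1,\ k\leqslant N)+O\bigg(\frac1a\sum_{c\leqslant C}\int_{\mathfrak M_c}|P(\xi)|\,\nd\xi+T^{\ve-1}\sum_{n\leqslant N}|x_n|\bigg).
\end{align*}
\end{lem}

\begin{proof}
For each $n$, apply \eqref{eq: Kuz} and Lemma \ref{lem: Bessel} with $y=\sqrt{an/b}$. Note that $n,k\leqslant T^2$. The cuspidal term is the required average, apart from the negligible contribution of $\Phi(-t_f)$. The Eisenstein term is
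\begin{align*}
 \ll T^\ve\int\Phi(t)(1+|t|)^\ve\,\nd t\ll T^{\ve-1}.
\end{align*}

On the diagonal $n=k$ we have $y=a$, so the diagonal term is $g(-\log a)$. It equals $1$ if $a=1$. If $a\neq1$ has numerator $m$, then $|\log a|\geqslant\log(1+1/m)\geqslant2/\varPi$, and the term vanishes.

The Kloosterman term is
\begin{align}\label{eq: Kl}
 2\sum_\pm(\pm1)^\delta\sum_c\frac{S(n,\pm k;c)}c\int g(r)\cos\Big(2\pi\frac{ane^r\pm be^{-r}}c\Big)\nd r.
\end{align}
For $c>C$ we have $2\pi(an+b)/c\leqslant2\pi T/10<2T/3$. By Lemma \ref{lem: small} and the bound $|S(n,\pm k;c)|\leqslant c$, the sum over these $c$ is negligible. For $c\leqslant C$ we sum over $n$ first. Opening the Kloosterman sum and the cosine, and using $|P(-\xi)|=|P(\xi)|$, we find
\begin{align*}
 \bigg|\sum_{n\leqslant N}x_nS(n,\pm k;c)\cos\Big(2\pi\frac{ane^r\pm be^{-r}}c\Big)\bigg|\leqslant\sum_{\alpha\,(\mathrm{mod}\,c)}\Big|P\Big(\frac{\alpha+ae^r}c\Big)\Big|.
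\end{align*}
Recall that $|g(r)|\leqslant\one(|r|\leqslant1/\varPi)$. The substitution $\xi=(\alpha+ae^r)/c$ maps this range into the arc \eqref{eq: arcs}, and $\nd r/c\leqslant2\,\nd\xi/a$. Hence the modulus $c$ contributes $O\big(a^{-1}\int_{\mathfrak M_c}|P|\big)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: orth} (i)}
Take $x_n=1$. Then $|P(\xi)|\leqslant\min\{N,1/|2\xi|\}$ for $|\xi|\leqslant1/2$, so $\int_0^1|P|\ll\log2N$. The error in Lemma \ref{lem: key} is thus $\ll(C/a)\log2N+NT^{\ve-1}\ll NT^{\ve-1}$. \qed

\subsection{Proof of Theorem \ref{thm: orth} (ii)}
Take $a=b=\ell$ and $x_1=0$. The arcs of $\mathfrak M_c$ are now centred at the fractions $j/c$, and $C=o(\varPi)$. Let $c'\leqslant c\leqslant C$. If the arcs about $j/c$ and $j'/c'$ meet, then $|jc'-j'c|\leqslant4\ell C/\varPi<1$, so their centres coincide. There are $(c,c')$ common centres. Hence
\begin{align*}
 \int_0^1\Big(\sum_{c\leqslant C}\one(\xi\in\mathfrak M_c)\Big)^2\nd\xi\ll\sum_{c'\leqslant c\leqslant C}\frac{(c,c')}{c\varPi}\leqslant\sum_{c\leqslant C}\frac{\tau(c)}\varPi\ll\frac{NT^\ve}{\varPi T}.
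\end{align*}
The Cauchy--Schwarz inequality and the identity $\int_0^1|P|^2=\sum x_n^2$ give the required bound for the first error term in Lemma \ref{lem: key}. The second is at most $T^{\ve-1}(N\sum x_n^2)^{1/2}$, which is also acceptable. \qed

\section{Mollification}

In this section we prove the unconditional part of Theorem \ref{thm: weighted}. We fix an admissible $W$ and numbers $0<\varDelta<\nu<1/2$, and put $M=T^\varDelta$ and $\CL=\log M$.

\subsection{Setup}
Let $Y_f$ be the Dirichlet inverse of $X_f$. It is multiplicative, with
\begin{align*}
 Y_f(p)=-\lambda_f(p)p^{-it_f},\qquad Y_f(p^2)=p^{-2it_f},\qquad Y_f(p^j)=0\quad(j\geqslant3).
\end{align*}
So $Y_f(m)$ is either $0$ or $\pm\lambda_f(m/d^2)m^{-it_f}$, where the alternative, the sign and $d$ depend only on $m$. Our mollifier is
\begin{align}\label{eq: mollifier}
 \CM_f=\sum_{m\leqslant M}\frac{Y_f(m)}{\sqrt m}\,\frac{\log(M/m)}{\CL}.
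\end{align}

It is convenient to write main terms as expectations. For primes $p$, take independent random variables $\theta_p\in[0,\pi]$, with law $\frac2\pi\sin^2\theta\,\nd\theta$, and $\chi(p)$, uniform on the unit circle. Extend $\chi$ completely multiplicatively, and let $\lambda$ be multiplicative with $\lambda(p^j)=\sin((j+1)\theta_p)/\sin\theta_p$. Then $\lambda$ satisfies \eqref{eq: Hecke}, $|\lambda(n)|\leqslant\tau(n)$, and
\begin{align}\label{eq: model}
 \E[\lambda(m)\lambda(n)]=\E\big[\chi(m)\overline{\chi(n)}\big]=\one(m=n).
\end{align}
Replacing $\lambda_f(n)$ by $\lambda(n)$ and $n^{-it_f}$ by $\chi(n)$ defines random variables $X(n)$, $Y(m)$, $L^\flat$, $Q$, $\CM$, $W$. Note that $\E[W]=w_1$. For an expression $F$ in these quantities, put
\begin{align*}
 \mathrm{Err}(F)=\av{F_f}-\E[F].
\end{align*}

\begin{lem}\label{lem: compare}
For $m_1,m_2\leqslant M$, $n_2\leqslant T^{1-\nu}$ and $1\leqslant N\leqslant T^2$,
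\begin{align}\label{eq: compare}
 \sum_{n_1\leqslant N}\mathrm{Err}\big(WY(m_1)\overline{Y(m_2)}X(n_1)\overline{X(n_2)}\big)\ll NT^{\ve-1}.
\end{align}
If the terms are weighted by $V(n_1y)/\sqrt{n_1}$ for some $y>0$, and $n_1$ is restricted to any subinterval of $[1,N]$, then the sum is $O(\sqrt N\,T^{\ve-1})$, uniformly in $y$.
\end{lem}

\begin{proof}
By the Hecke relation, $W_fY_f(m_1)\overline{Y_f(m_2)}\,\overline{X_f(n_2)}$ is a sum of $O(T^\ve)$ terms
\begin{align*}
 \pm w_\ell\,\lambda_f(ab)\,(b/a)^{it_f},\qquad a=\frac{\ell m_1}d,\quad b=\frac{\ell m_2n_2}d,
\end{align*}
where $d$ and $ab$ are positive integers. The expansion is the same for every $f$ and in the random model. Since $\varDelta<\nu$, the pair $a,b$ satisfies the conditions of Theorem \ref{thm: orth} (i) for large $T$. By \eqref{eq: model},
\begin{align*}
 \E\big[\lambda(ab)\lambda(n_1)\chi(m_1n_1)\overline{\chi(m_2n_2)}\big]=\one(n_1=ab,\ an_1=b)=\one(a=1,\ n_1=ab).
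\end{align*}
Summed over $n_1\leqslant N$, this is exactly the main term in that theorem, and \eqref{eq: compare} follows. The last statement follows by partial summation and \eqref{eq: V}.
\end{proof}

Taking $N=n_2=1$ and using \eqref{eq: model}, we obtain
\begin{align*}
 \av{W_f|\CM_f|^2}=\E\big[W|\CM|^2\big]+O(MT^{\ve-1})\ll T^\ve.
\end{align*}
By \eqref{eq: mean W} and Cauchy--Schwarz, also $\av{W_f|\CM_f|}\ll T^\ve$. As $\nu<1/2$, Lemma \ref{lem: AFE} now allows us to replace $L(s_f,f)$ by $L_f^\flat$, and $|L(s_f,f)|^2$ by $Q_f$, in the two moments below, at a cost of $o(1)$.

\subsection{The First Moment}

\begin{lem}\label{lem: M1}
We have $\av{W_f\CM_fL(s_f,f)}=w_1+o(1)$.
\end{lem}

\begin{proof}
The terms $n>T^{3/2+\ve}$ of $L^\flat$ are negligible. Lemma \ref{lem: compare} with $m_2=n_2=1$ gives
\begin{align*}
 \mathrm{Err}(W\CM L^\flat)\ll\sqrt M\,T^{\ve-1/4}=o(1).
\end{align*}
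Since $\E[\chi(mn)]=0$ unless $m=n=1$, we have $\E[W\CM L^\flat]=w_1V(T^{-3/2})=w_1+o(1)$.
\end{proof}

\subsection{The Second Moment}

\begin{lem}\label{lem: M2}
We have $\av{W_f|\CM_fL(s_f,f)|^2}=(1+1/\varDelta)w_1+o(1)$.
\end{lem}

\begin{proof}
\emph{The error term.} The terms of $Q$ with $n_1n_2>T^{1+\ve}$ are negligible, and those with $n_1<n_2$ are the complex conjugates of those with $n_1>n_2$. So it suffices to consider $n_2\leqslant n_1\leqslant T^{1+\ve}/n_2$. Here $n_2\leqslant T^{1/2+\ve}\leqslant T^{1-\nu}$, and Lemma \ref{lem: compare} gives
\begin{align*}
 \mathrm{Err}(W|\CM|^2Q)\ll\sum_{m_1,m_2\leqslant M}\ \sum_{n_2\leqslant T}\frac{T^{\ve-1}\sqrt{T/n_2}}{\sqrt{m_1m_2n_2}}\ll MT^{\ve-1/2}=o(1).
\end{align*}

\emph{The Euler product.} Put $D(v)=\sum X(n)n^{-1/2-v}$ and $D^*(v)=\overline{D(\bar v)}$. For $v,z_1,z_2$ of real part greater than $1/2$, define $Z$ and $Z_0$ by
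\begin{align}\label{eq: Z}
 Z=\E\bigg[W\frac{D(v)D^*(v)}{D(z_1)D^*(z_2)}\bigg]=\frac{\zeta(1+2v)\zeta(1+z_1+z_2)}{\zeta(1+v+z_1)\zeta(1+v+z_2)}Z_0(v,z_1,z_2).
\end{align}
We have $\CM=\frac1{2\pi i\CL}\int_{(1)}D(z)^{-1}M^zz^{-2}\,\nd z$. Hence, by absolute convergence,
\begin{align}\label{eq: triple}
 \E\big[W|\CM|^2Q\big]=\frac2{(2\pi i)^3\CL^2}\int_{(1)}\int_{(1)}\int_{(1)}Z\,G(v)T^vM^{z_1+z_2}\frac{\nd v}v\frac{\nd z_1}{z_1^2}\frac{\nd z_2}{z_2^2}.
\end{align}

The Euler factor of $D(v)$ at $p$ is $\prod_\pm(1-\chi(p)e^{\pm i\theta_p}p^{-1/2-v})^{-1}$. By independence, $Z$ is the product of one factor for the finitely many primes on which $W$ depends, and one factor for each other prime. Consider these factors in the region where $v,z_1,z_2$ have real part greater than $-1/8$. They are holomorphic and bounded there. In the factor at one of the other primes, only terms of equal degree in $\chi(p)$ and $\overline{\chi(p)}$ survive, and $\E[\lambda(p)^2]=1$. That factor is therefore
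\begin{align*}
 1+\frac{(p^{-v}-p^{-z_1})(p^{-v}-p^{-z_2})}p+O(p^{-3/2}).
\end{align*}
The Euler factor of the zeta quotient in \eqref{eq: Z} has the same expansion. It follows that $Z_0$ is holomorphic and bounded in this region. When $v=z_1=z_2$, we have $Z=\E[W]$ and the zeta quotient is $1$. By analytic continuation,
\begin{align*}
 Z_0(0,0,0)=w_1.
\end{align*}

\emph{The integral.} In \eqref{eq: triple}, move $z_1$ and $z_2$ to real part $1/10$, and then $v$ to real part $-1/10$. The new integral is $O((M^2/T)^{1/10})=o(1)$. Since $\RE(v+z_j)\geqslant0$ throughout, the only pole crossed is $v=0$. Write $\rho(z)=1/\zeta(1+z)$ and $B=2v\zeta(1+2v)G(v)Z_0$. The residue of $2ZG(v)T^v/v$ is
\begin{align*}
 \CR=\zeta(1+z_1+z_2)\Big\{(B\log T+\partial_vB)\rho(z_1)\rho(z_2)+B\big(\rho'(z_1)\rho(z_2)+\rho(z_1)\rho'(z_2)\big)\Big\}.
\end{align*}
Here $B$ and $\partial_vB$ are taken at $v=0$. They are bounded for $\RE z_j\geqslant0$, and $B=w_1$ at $z_1=z_2=0$. Move $z_1,z_2$ to real part $1/\CL$ and substitute $z_j=s_j/\CL$. This gives
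\begin{align}\label{eq: double}
 \E\big[W|\CM|^2Q\big]=\frac1{(2\pi i)^2}\int_{(1)}\int_{(1)}\CR\,e^{s_1+s_2}\frac{\nd s_1}{s_1^2}\frac{\nd s_2}{s_2^2}+o(1).
\end{align}
Since $\rho(z)=z+O(z^2)$ near $0$, for fixed $s_1,s_2$ we have
\begin{align}\label{eq: limit}
 \lim_{T\to\infty}\CR=w_1\Big(1+\frac{s_1s_2}{\varDelta(s_1+s_2)}\Big).
\end{align}
The standard bounds for $\zeta$ give, on $\RE z_j=1/\CL$,
\begin{gather*}
 |\rho(z_j)|+\CL^{-1}|\rho'(z_j)|\ll|z_j|(1+|z_j|)^{-3/4},\\
 \zeta(1+z_1+z_2)\ll\CL^{1/2}|z_1+z_2|^{-1/2}(1+|z_1|)^{3/4}(1+|z_2|)^{3/4}.
\end{gather*}
So $\CR\ll|s_1s_2|\,|s_1+s_2|^{-1/2}$. The integrand in \eqref{eq: double} is thus dominated by a multiple of $|s_1s_2|^{-1}|s_1+s_2|^{-1/2}$, which is integrable, and we may insert the limit \eqref{eq: limit}. Finally, $\frac1{2\pi i}\int_{(1)}e^ss^{-2}\,\nd s=1$, and the residues at $s_1=0$ and $s_1=-s_2$ give
\begin{align*}
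 \frac1{(2\pi i)^2}\int_{(1)}\int_{(1)}\frac{e^{s_1+s_2}\,\nd s_1\nd s_2}{s_1s_2(s_1+s_2)}=\frac1{2\pi i}\int_{(1)}\frac{e^{s_2}-1}{s_2^2}\,\nd s_2=1.
\end{align*}
Hence \eqref{eq: double} tends to $(1+1/\varDelta)w_1$.
\end{proof}

\subsection{Conclusion}
The weights $\omega_f\Phi(t_f)W_f$ are non-negative. By Cauchy--Schwarz and Lemmas \ref{lem: M1} and \ref{lem: M2},
\begin{align*}
 \av{W_f\,\one(L(s_f,f)\neq0)}\geqslant\frac{\big|\av{W_f\CM_fL(s_f,f)}\big|^2}{\av{W_f|\CM_fL(s_f,f)|^2}}=\frac{\varDelta}{\varDelta+1}w_1+o(1).
\end{align*}
Letting $\varDelta$ tend to $\nu$ proves \eqref{eq: weighted} for $\nu<1/2$. \qed

\section{Removal of the Weights}\label{sec: weights}

Fix $0<\nu<\mu<1$. Put $\varPi=T^\nu$ and $U=T^\mu$, and let $I$ be an interval with endpoints $T\pm U$, closed or not.

\subsection{The Smooth Weight}
Write $\av{\,\cdot\,}_K$ for the average \eqref{eq: Phi} with centre $K$ in place of $T$.

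\begin{lem}\label{lem: unsmooth}
If $F_f$ is bounded, then
\begin{align*}
 \sum_{f\in\SB_\delta:\,t_f\in I}\omega_fF_f=\frac T{\pi^2}\int_I\av{F_f}_K\,\nd K+o(UT).
\end{align*}
\end{lem}

\begin{proof}
We have $\av{1}_K\ll1$ by \eqref{eq: mean W}. So \eqref{eq: Phi} gives, uniformly for $K\in I$,
\begin{align*}
 \frac T{\pi^2}\av{F_f}_K=\frac1\varPi\sum_{f\in\SB_\delta}\omega_fF_f\,\varphi\Big(\frac{t_f-K}\varPi\Big)+o(T).
\end{align*}
Integrate this over $K\in I$, and use
\begin{align*}
 \frac1\varPi\int_I\varphi\Big(\frac{t-K}\varPi\Big)\nd K=\one(t\in I)+O\bigg(\sum_\pm\Big(1+\frac{|t-T\pm U|}\varPi\Big)^{-4}\bigg).
\end{align*}
Applying \eqref{eq: Weyl} with $n=1$ on intervals of length $\varPi$, we see that the last error contributes $O(\varPi T)=o(UT)$.
\end{proof}

\subsection{The Harmonic Weight}
For a fixed integer $J\geqslant1$, put
\begin{align*}
 R_f=\frac{L(1,\Sym f)}{\zeta(2)},\qquad R_{f,J}=\sum_{n\leqslant J}\frac{\lambda_f(n^2)}n.
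\end{align*}
By \eqref{eq: omega}, $\omega_fR_f=12/\pi^2$. In the rest of this section the implied constants do not depend on $J$, but the terms $o(1)$ may.

\begin{lem}\label{lem: harmonic}
We have
\begin{align*}
 \sum_{f\in\SB:\,t_f\in I}\omega_f(R_f-R_{f,J})^2\ll UT\big(J^{-1}+o(1)\big).
\end{align*}
\end{lem}

\begin{proof}
Since $\lambda_f(n)^2=\sum_{d\mid n}\lambda_f(d^2)$, M\"obius inversion in \eqref{eq: Weyl} gives the case $m=1$ of
\begin{align}\label{eq: squares}
 \sum_{f\in\SB:\,t_f\in I}\omega_f\lambda_f(m^2)\lambda_f(n^2)=\frac{4UT}{\pi^2}\one(m=n)+O\big((mnT)^\ve(T+\sqrt{mn})\big).
\end{align}
The general case follows from $\lambda_f(m^2)\lambda_f(n^2)=\sum_{d\mid(m,n)^2}\lambda_f((mn/d)^2)$, in which $mn/d=1$ occurs only for $m=n$ and $d=n^2$.

Let $N=T^{1+\mu/2}$. Moving the contour to $\RE v=-1/4$ and using \eqref{eq: convex 2}, we get, for $t_f\in I$,
\begin{align*}
 \sum_n\frac{\lambda_f(n^2)}ne^{-n/N}&=\frac1{2\pi i}\int_{(2)}\frac{L(1+v,\Sym f)}{\zeta(2+2v)}\Gamma(v)N^v\,\nd v\\
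 &=R_f+O\big(T^\ve(T/N)^{1/4}\big).
\end{align*}
Therefore
\begin{align*}
 R_f-R_{f,J}=\sum_{n>J}\frac{\lambda_f(n^2)}ne^{-n/N}+o(1),
\end{align*}
uniformly in $f$. Square the last sum and apply \eqref{eq: squares}. The result is $O(UT/J+T^\ve(T+N))$, and $T^\ve(T+N)=o(UT)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}\label{sec: end}
Suppose that \eqref{eq: weighted} holds for our $\nu$ and every admissible $W$.

Under \eqref{eq: Hecke}, the sum $R_J=\sum_{n\leqslant J}\lambda(n^2)/n$ lies in a compact interval that depends only on $J$. By the Weierstrass theorem there is a real polynomial $q$ with $|x|\leqslant q(x)\leqslant|x|+1/J$ on this interval. Take $W=q(R_J)$. By the Hecke relation, $W$ is a finite combination of the $\lambda(\ell^2)$. It is non-negative, and $w_1=\E[W]\geqslant\E[R_J]=1$. So $W$ is admissible.

Since $R_f>0$, we have $|W_f-R_f|\leqslant|R_{f,J}-R_f|+1/J$. Lemma \ref{lem: harmonic}, \eqref{eq: Weyl} and Cauchy--Schwarz then give
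\begin{align*}
 \sum_{f\in\SB:\,t_f\in I}\Big|\omega_fW_f-\frac{12}{\pi^2}\Big|\ll UT\big(J^{-1/2}+o(1)\big).
\end{align*}
Now apply Lemma \ref{lem: unsmooth} to $W_f$ and to $W_f\one(L(s_f,f)\ne0)$. By \eqref{eq: mean W} and \eqref{eq: weighted},
\begin{align*}
 \#\{f\in\SB_\delta:t_f\in I\}&=\frac{UT}6\big(w_1+O(J^{-1/2})+o(1)\big),\\
 \#\{f\in\SB_\delta:t_f\in I,\ L(s_f,f)\ne0\}&\geqslant\frac{UT}6\Big(\frac{\nu}{\nu+1}w_1-O(J^{-1/2})-o(1)\Big).
\end{align*}
Let $T\to\infty$ and then $J\to\infty$. As $w_1\geqslant1$, we obtain
\begin{align}\label{eq: final}
 \liminf_{T\to\infty}p_\delta(I)\geqslant\frac\nu{\nu+1}.
\end{align}

For the long interval, partition a half-line into consecutive intervals of the form $[K-K^\mu,K+K^\mu)$. By the first count above, with one large $J$, such an interval contains $\asymp K^{1+\mu}$ forms of $\SB_\delta$ once $K$ is large. So $[0,T]$ contains $\asymp T^2$ forms, and only $O(T^{1+\mu})$ of them lie outside the complete intervals. Summing \eqref{eq: final} over these intervals gives
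\begin{align}\label{eq: final long}
 \liminf_{T\to\infty}p_\delta([0,T])\geqslant\frac\nu{\nu+1}.
\end{align}

We have proved \eqref{eq: weighted} for all $\nu<1/2$. Letting $\nu$ tend to $\min\{\mu,1/2\}$ in \eqref{eq: final} gives \eqref{eq: short}. Taking $\mu=1/2$ and letting $\nu$ tend to $1/2$ in \eqref{eq: final long} gives \eqref{eq: long}. \qed

\section{Non-vanishing on the Riemann Hypothesis}\label{sec: RH}

Assume the hypothesis of Theorem \ref{thm: RH}, so that the zeros $1/2+i\gamma_f$ of $\Lambda(s,f)$ have $\gamma_f$ real. Fix $0<\nu<1$ and $1<u<1+\nu$, and put $N=T^u$. Let
\begin{align*}
 \phi(r)=\bigg(\frac{\sin(\frac12r\log N)}{\frac12r\log N}\bigg)^2=\int_{-1}^1(1-|x|)N^{irx}\,\nd x.
\end{align*}
The explicit formula \cite[Proposition 2.1]{RS} gives
\begin{align*}
 \sum_{\gamma_f}\phi(\gamma_f-t_f)={}&\frac1\pi\int\phi(r)\RE\Big\{\frac{\Gamma_{\mathbf R}'}{\Gamma_{\mathbf R}}(2\kappa+ir)+\frac{\Gamma_{\mathbf R}'}{\Gamma_{\mathbf R}}(2\kappa+2it_f+ir)\Big\}\nd r\\
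 &-\frac2{\log N}\RE\sum_{p^j\leqslant N}\frac{a_f(p^j)\log p}{p^{js_f}}\Big(1-\frac{\log p^j}{\log N}\Big).
\end{align*}
(It is stated there for smooth Fourier transforms. Our case follows on convolving the triangle function with an approximate identity.) Here $\Gamma_{\mathbf R}(s)=\pi^{-s/2}\Gamma(s/2)$, and $a_f(p^j)$ is the sum of the $j$-th powers of the two Satake parameters. Thus $a_f(p)=\lambda_f(p)$ and $a_f(p^2)=\lambda_f(p^2)-1$, and $|a_f(p^j)|\leqslant2p^{7j/64}$ by \cite{KS}.

The left-hand side is at least $\one(L(s_f,f)=0)$. For $t_f\leqslant2T$, Stirling's formula bounds the real part in the integral above by $\frac12\log T+O(\log(2+|r|))$, and $\int\phi=2\pi/\log N$. The terms with $j\geqslant3$ contribute $O(1/\log T)$. Put
\begin{align*}
 x_n=\frac{\log p}{\sqrt n}\Big(1-\frac{\log n}{\log N}\Big)\qquad\text{if $n\leqslant N$ is $p$ or $p^2$},
\end{align*}
and $x_n=0$ otherwise. Then
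\begin{align*}
 \one(L(s_f,f)=0)\leqslant\frac1u-\frac2{\log N}\RE\bigg(\sum_nx_nX_f(n)-\sum_px_{p^2}p^{2it_f}\bigg)+O\Big(\frac1{\log T}\Big).
\end{align*}

Multiply by an admissible $W_f$ and average. The first sum contributes $o(1)$ by Theorem \ref{thm: orth} (ii), since $\sum x_n^2\ll T^\ve$. For the second, apply Theorem \ref{thm: orth} (i) with $a=\ell/p$, $b=\ell p$ and the single term $n=1$. This is allowed because $p\leqslant T^{u/2}=o(T)$. There is no main term, so $\av{W_fp^{2it_f}}\ll T^{\ve-1}$, and the second sum also contributes $o(1)$. With \eqref{eq: mean W} we conclude that
\begin{align*}
 \av{W_f\,\one(L(s_f,f)\neq0)}\geqslant(1-1/u)w_1-o(1).
\end{align*}
Letting $u$ tend to $1+\nu$ completes the proof of Theorem \ref{thm: weighted}.

By \S\ref{sec: end}, the bounds \eqref{eq: final} and \eqref{eq: final long} now hold whenever $0<\nu<\mu<1$. Theorem \ref{thm: RH} follows on letting $\nu$ tend to $\mu$ and, for the long interval, $\mu$ tend to $1$. \qed

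\begin{thebibliography}{KMV}

\bibitem[AM]{AM} L. Alpoge and S. J. Miller, \emph{Low-lying zeroes of Maass form $L$-functions}, arXiv:1301.5702.

\bibitem[BHS]{BHS} O. Balkanova, B. Huang, and A. S\"odergren, \emph{Non-vanishing of Maass form $L$-functions at the central point}, Proc. Amer. Math. Soc. \textbf{149} (2021), 509--523.

\bibitem[CM]{CM} J. Cogdell and P. Michel, \emph{On the complex moments of symmetric power $L$-functions at $s=1$}, Int. Math. Res. Not. (2004), no. 31, 1561--1617.

\bibitem[CI]{CI} J. B. Conrey and H. Iwaniec, \emph{The cubic moment of central values of automorphic $L$-functions}, Ann. of Math. (2) \textbf{151} (2000), 1175--1216.

\bibitem[CS]{CS} J. B. Conrey and N. C. Snaith, \emph{Applications of the $L$-functions ratios conjectures}, Proc. Lond. Math. Soc. (3) \textbf{94} (2007), 594--646.

\bibitem[DI]{DI} J.-M. Deshouillers and H. Iwaniec, \emph{The non-vanishing of Rankin--Selberg zeta-functions at special points}, Contemp. Math. \textbf{53} (1986), 51--95.

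\bibitem[IJ]{IJ} A. Ivi\'c and M. Jutila, \emph{On the moments of Hecke series at central points II}, Funct. Approx. Comment. Math. \textbf{31} (2003), 93--108.

\bibitem[Iw]{Iw} H. Iwaniec, \emph{Spectral Methods of Automorphic Forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem[ILS]{ILS} H. Iwaniec, W. Luo, and P. Sarnak, \emph{Low lying zeros of families of $L$-functions}, Publ. Math. IH\'ES \textbf{91} (2000), 55--131.

\bibitem[KS]{KS} H. Kim and P. Sarnak, Appendix 2 to H. Kim, \emph{Functoriality for the exterior square of $\mathrm{GL}_4$ and the symmetric fourth of $\mathrm{GL}_2$}, J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

\bibitem[KM]{KM} E. Kowalski and P. Michel, \emph{The analytic rank of $J_0(q)$ and zeros of automorphic $L$-functions}, Duke Math. J. \textbf{100} (1999), 503--542.

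\bibitem[KMV]{KMV} E. Kowalski, P. Michel, and J. VanderKam, \emph{Non-vanishing of high derivatives of automorphic $L$-functions at the center of the critical strip}, J. Reine Angew. Math. \textbf{526} (2000), 1--34.

\bibitem[Ku]{Kuz} N. V. Kuznetsov, \emph{Petersson's conjecture for cusp forms of weight zero and Linnik's conjecture. Sums of Kloosterman sums}, Math. USSR-Sb. \textbf{39} (1981), 299--342.

\bibitem[Lu]{Luo} W. Luo, \emph{The spectral mean value for linear forms in twisted coefficients of cusp forms}, Acta Arith. \textbf{70} (1995), 377--391.

\bibitem[Q1]{Qi} Z. Qi, \emph{On the effective non-vanishing of Hecke--Maass $L$-functions at special points}, arXiv:2507.14566. We refer to the version with the proportion $2/\pi^2$. We recall that an earlier version announced $33\%$, but have not been able to consult it.

\bibitem[Q2]{Qi2} Z. Qi, \emph{Secondary term for the mean value of Maass special $L$-values}, arXiv:2512.24028.

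\bibitem[QQ]{QQ} Z. Qi and R. Qiao, \emph{Luo's spectral large sieve inequality on short intervals}, arXiv:2608.29558.

\bibitem[RS]{RS} Z. Rudnick and P. Sarnak, \emph{Zeros of principal $L$-functions and random matrix theory}, Duke Math. J. \textbf{81} (1996), 269--322.

\bibitem[Ti]{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford Univ. Press, 1986.

\bibitem[Wa]{Wa} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge Univ. Press, 1944.

\bibitem[Xu]{Xu} Z. Xu, \emph{Nonvanishing of automorphic $L$-functions at special points}, Acta Arith. \textbf{162} (2014), 309--335.

\bibitem[Yo]{Young} M. P. Young, \emph{A short proof of Levinson's theorem}, Arch. Math. (Basel) \textbf{95} (2010), 539--548.

\end{thebibliography}

\end{document}
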